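\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\newtheorem{remark}[theorem]{\textsc{Remark}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\hd}{\boldsymbol{h}_{\mathrm d}}
\newcommand{\ha}{\boldsymbol{h}_a}
\newcommand{\aex}{a_{\mathrm{ex}}}
\newcommand{\phian}{\varphi_{\mathrm{an}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}

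\title{Homogenization of Composite Ferromagnets\\ by Averaging over Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ferromagnet with a fine periodic microstructure behaves like a homogeneous one, whose free energy was identified by \textsc{Alouges} and \textsc{Di Fratta} as a $\Gamma$-limit. We give a short, self-contained proof of their theorem. The recovery sequence is obtained by moving the points of the domain instead of the values of the magnetization, so that the saturation constraint holds automatically. The magnetostatic energy is computed from \textsc{Parseval}'s identity. Both steps rest on an average over translations of the size of one period. The proof needs no two-scale convergence, no tangential homogenization and no projection onto the sphere.
\end{abstract}

\section{Introduction}

When several ferromagnetic materials are finely mixed, the sample responds as a single material whose parameters depend both on the constituents and on their arrangement. Homogenization theory computes these parameters. For periodic mixtures and the full three-dimensional \textsc{Gibbs-Landau} energy, this was done by \textsc{Alouges} and \textsc{Di Fratta} \cite{ADF}.

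Two features set the problem apart from classical homogenization: the magnetization is constrained to the unit sphere, and the magnetostatic energy is nonlocal. In \cite{ADF} the first is handled by the tangential homogenization theorem of \textsc{Babadjian} and \textsc{Millot} \cite{BM}, whose cell formula is then reduced to the classical one. The second is handled, following \textsc{Santugini-Repiquet} \cite{San}, by two-scale compactness in weighted spaces on $\RR^3$. Later works, starting with \textsc{Davoli} and \textsc{Di Fratta} \cite{DDF} (see also \cite{DDI,CDDR}), replace the appeal to \cite{BM} by a direct argument, of which \cite{ADF} contains a sketch. They obtain the lower bound from two-scale limits of gradients, and the upper bound by adding an oscillating corrector to the magnetization and projecting the sum back onto the target. The magnetostatic energy is still treated by two-scale methods.

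Our aim is to prove the theorem of \cite{ADF}, under the same hypotheses, without this apparatus. We use only basic properties of $L^p$ and Sobolev spaces, the theorems of \textsc{Lax-Milgram} and \textsc{Rellich}, and the identities of \textsc{Parseval} and \textsc{Plancherel}.

\subsection{The micromagnetic model}

The sample occupies a bounded open set $\Omega\subset\RR^3$ with Lipschitz boundary. Its state is the direction $\m$ of the magnetization, an element of
\[
X:=H^1(\Omega,\Sp)=\{\m\in H^1(\Omega,\RR^3):|\m|=1\text{ a.e.}\},
\]
and $X$ carries the $L^2$ distance. We write $\|\cdot\|$ for the $L^2$ norm. Functions on $\Omega$ are extended by zero when needed, but their gradients are always taken in $\Omega$, with the convention $(\nabla\m)_{ij}=\partial_im_j$.

A magnetization $\f\in L^2(\RR^3,\RR^3)$ generates the \emph{demagnetizing field} $\hd[\f]=\nabla u\in L^2(\RR^3,\RR^3)$, where $\Delta u=-\operatorname{div}\f$ in $\mathcal D'(\RR^3)$. The sample is also exposed to an applied field $\ha\in L^2(\Omega,\RR^3)$.

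\subsection{The Gibbs-Landau energy of a periodic composite}

Let $Q=(0,1)^3$. \emph{Periodic} means $\ZZ^3$-periodic, $\langle\cdot\rangle_Q$ is the mean over $Q$, and $H^1_\#(Q)$ is the $H^1(Q)$-closure of the space $C^\infty_\#(Q)$ of smooth periodic functions. The microstructure is described by three measurable functions.
\begin{description}
\item[{$[H_1]$}] The \emph{exchange parameter} $\aex$ is periodic, and $0<c_{\rm ex}\le\aex\le C_{\rm ex}$.
\item[{$[H_2]$}] The \emph{anisotropy density} $\phian(y,s)\ge0$, defined on $\RR^3\times\Sp$, is periodic and bounded in $y$, and $\kappa_L$-Lipschitz in $s$ uniformly in $y$.
\item[{$[H_3]$}] The \emph{saturation magnetization} $M_s$ is periodic and bounded.
\end{description}
We work with Borel representatives for which these bounds hold at every $y$. Set $a_\e(x)=\aex(x/\e)$ and $M_\e(x)=M_s(x/\e)$. The free energy at period $\e$ is
\[
\cG^\e_{\mathcal L}:=\cE_\e+\cA_\e+\frac{\mu_0}{2}\cW_\e+\mu_0\cZ_\e,
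\]
where $\mu_0>0$ and the exchange, anisotropy, magnetostatic and interaction energies are
\begin{align*}
\cE_\e(\m)&:=\int_\Omega a_\e|\nabla\m|^2\dd x, &
\cA_\e(\m)&:=\int_\Omega\phian(x/\e,\m(x))\dd x,\\
\cW_\e(\m)&:=-\int_\Omega\hd[M_\e\m]\cdot M_\e\m\dd x, &
\cZ_\e(\m)&:=-\int_\Omega\ha\cdot M_\e\m\dd x.
\end{align*}

\subsection{Statement of the main result}

Two cell problems enter the limit; by the \textsc{Lax-Milgram} theorem each has a unique solution with zero mean. For $j=1,2,3$, let $\varphi_j\in H^1_\#(Q)$ minimize $\int_Q\aex|e_j+\nabla\varphi|^2\dd y$, and put
\[
\bphi:=(\varphi_1,\varphi_2,\varphi_3),\qquad
A_{\hom}:=\big\langle\aex(I+\nabla\bphi)^T(I+\nabla\bphi)\big\rangle_Q .
\]
For $\m\in X$ and $x\in\Omega$, let $v_{\m}(x,\cdot)\in H^1_\#(Q)$ solve
\begin{equation}\label{eq:cell}
\int_Q\big(\nabla_yv_{\m}(x,y)+M_s(y)\m(x)\big)\cdot\nabla\psi(y)\dd y=0
\qquad\text{for all }\psi\in H^1_\#(Q).
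\end{equation}

\begin{theorem}[\cite{ADF}]\label{thm:main}
Assume $[H_1]$, $[H_2]$ and $[H_3]$. The family $(\cG^\e_{\mathcal L})_{\e>0}$ is \textbf{equicoercive} on $X$ and, as $\e\to0$, it $\Gamma$-\textbf{converges} on $X$ to
\[
\cG_{\hom}:=\cE_{\hom}+\cA_{\hom}+\frac{\mu_0}{2}\cW_{\hom}+\mu_0\cZ_{\hom},
\]
where
\begin{align*}
\cE_{\hom}(\m)&:=\int_\Omega A_{\hom}\nabla\m:\nabla\m\dd x,\\
\cA_{\hom}(\m)&:=\int_{\Omega\times Q}\phian(y,\m(x))\dd x\dd y,\\
\cW_{\hom}(\m)&:=-\langle M_s\rangle_Q^2\int_\Omega\hd[\m]\cdot\m\dd x
+\int_{\Omega\times Q}|\nabla_yv_{\m}|^2\dd x\dd y,\\
\cZ_{\hom}(\m)&:=-\langle M_s\rangle_Q\int_\Omega\ha\cdot\m\dd x.
\end{align*}
\end{theorem}

The idea of the proof is the following. The classical ansatz $\m+\e\sum_j\varphi_j(x/\e)\partial_j\m$ leaves the sphere. It is, however, the first-order expansion of $\m(x+\e\bphi(x/\e))$, which does not. The obstacle is that an $H^1$ map composed with a non-injective map need not be in $H^1$, and $\m$ cannot be smoothed beforehand \cite{BZ}. We remove the obstacle by adding a translation $\e z$ to the argument and averaging over $z\in Q$. The same average diagonalizes the magnetostatic energy.

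The ingredients have a history. The coordinates $x+\e\bphi(x/\e)$ are the harmonic coordinates of \textsc{Kozlov} \cite{Koz}, and \textsc{Allaire} and \textsc{Brizzi} \cite{AB} compose with them to approximate solutions of linear equations. Generic translations are used to compose Sobolev maps in the opening technique of \textsc{Brezis} and \textsc{Li} \cite{BL}. Integration over a shift of the cell is the shift method of \textsc{Zhikov} and \textsc{Pastukhova} \cite{ZP}. The lower bound in Section~\ref{sec:liminf} is \textsc{Tartar}'s classical argument with oscillating test functions, and the series in \eqref{eq:limit} is familiar from his H-measures of periodic oscillations \cite{Tar}. What we have not found elsewhere is the constrained recovery sequence of Proposition~\ref{prop:move} and the use of the exact identity \eqref{eq:exact} for the magnetostatic energy.

Section~\ref{sec:prelim} fixes the definitions and proves an averaging lemma. Equicoercivity is checked in Section~\ref{sec:coer}. Sections~\ref{sec:ex}, \ref{sec:demag} and \ref{sec:local} treat the exchange energy, the magnetostatic energy and the two remaining terms, and Section~\ref{sec:end} concludes the proof.

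\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{$\Gamma$-convergence}

Throughout, $\e\to0$ along an arbitrary sequence. Functionals $\mathcal F_\e$ on $X$ $\Gamma$-\emph{converge} to $\mathcal F$ if, for every $\m\in X$, we have $\liminf\mathcal F_\e(\m_\e)\ge\mathcal F(\m)$ for all sequences $\m_\e\to\m$ in $X$, and $\mathcal F_\e(\m_\e)\to\mathcal F(\m)$ for at least one of them, called a \emph{recovery sequence}. They converge \emph{continuously} if $\mathcal F_\e(\m_\e)\to\mathcal F(\m)$ whenever $\m_\e\to\m$. They are \emph{equicoercive} if, for each $t\in\RR$, the sets $\{\mathcal F_\e\le t\}$ lie in one compact subset of $X$.

\subsection{Averaging over translations}

If $b$ is periodic and $b\in L^p(Q)$, then $b(\cdot/\e)$ is bounded in $L^p(K)$ for every bounded set $K$, because $K$ meets $O(\e^{-3})$ cells of side $\e$. We need the following form of the \textsc{Riemann-Lebesgue} lemma.

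\begin{proposition}\label{prop:RL}
Let $F(x,y)$ be a Borel function, periodic in $y$ and integrable on $\RR^3\times Q$. Suppose that
$|F(x,y)-F(x',y)|\le|b(y)|\,|f(x)-f(x')|$, where $b$ is periodic, $f$ may be vector-valued, and
\[
\text{(i) } b\in L^\infty(Q),\ f\in L^1(\RR^3),\qquad\text{or}\qquad
\text{(ii) } b\in L^1(Q),\ f\in C_c(\RR^3).
\]
Then $\int_{\RR^3}F(x,x/\e)\dd x\to\int_{\RR^3\times Q}F\dd x\dd y$. In particular, this holds for $F(x,y)=f(x)b(y)$.
\end{proposition}

\begin{proof}
By periodicity and a translation in $x$,
\[
\int_{\RR^3\times Q}F\dd x\dd y=\int_Q\int_{\RR^3}F(x,x/\e-z)\dd x\dd z=\int_Q\int_{\RR^3}F(x+\e z,x/\e)\dd x\dd z .
\]
This differs from $\int F(x,x/\e)\dd x$ by at most $\sup_{z\in Q}\int|b(x/\e)|\,|f(x+\e z)-f(x)|\dd x$. The supremum tends to $0$, by continuity of translations in $L^1$ in case (i) and by uniform continuity in case (ii).
\end{proof}

\section{The equicoercivity of the free energies}\label{sec:coer}

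\begin{proposition}\label{prop:coer}
The family $(\cG^\e_{\mathcal L})_{\e>0}$ is equicoercive on $X$.
\end{proposition}

\begin{proof}
We have $\cA_\e\ge0$, $\cW_\e\ge0$ (see \eqref{eq:N} below) and $|\cZ_\e|\le\|M_s\|_\infty\|\ha\|\,|\Omega|^{1/2}$. So, for a constant $C$ independent of $\e$,
\[
\{\cG^\e_{\mathcal L}\le t\}\subset\{\m\in X: c_{\rm ex}\|\nabla\m\|^2\le t+C\}.
\]
The set on the right is compact by \textsc{Rellich}'s theorem, since both the gradient bound and the condition $|\m|=1$ pass to $L^2$ limits.
\end{proof}

\section{The $\Gamma$-limit of the exchange energies}\label{sec:ex}

\subsection{The lower bound}\label{sec:liminf}

\begin{proposition}\label{prop:liminf}
If $\m_\e\to\m$ in $X$, then $\liminf\cE_\e(\m_\e)\ge\cE_{\hom}(\m)$.
\end{proposition}

\begin{proof}
Put $P=I+\nabla\bphi$ and $\sigma=\aex P$. The Euler-Lagrange equation of $\varphi_j$ reads $\langle\sigma e_j\cdot\nabla\psi\rangle_Q=0$ for all $\psi\in H^1_\#(Q)$. The choice $\psi=\varphi_i$ gives $\langle\sigma\rangle_Q=A_{\hom}$. The choice $\psi=\sum_{k\in\ZZ^3}\theta(\cdot+k)$, with $\theta\in C_c^\infty(\RR^3)$, shows that the columns of $\sigma$ are divergence-free in $\RR^3$. Let $P_\e=P(\cdot/\e)$ and $\sigma_\e=\sigma(\cdot/\e)$. As $\sigma_\e$ is bounded in $L^2(\Omega)$, Proposition~\ref{prop:RL}(ii) gives $\sigma_\e\rightharpoonup A_{\hom}$ in $L^2(\Omega)$.

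Let $u_\e$ and $u$ be corresponding components of $\m_\e$ and $\m$, and let $\g\in C_c^\infty(\Omega,\RR^3)$. Expanding $a_\e|\nabla u_\e-P_\e\g|^2\ge0$ and integrating by parts, we get
\[
\int_\Omega a_\e|\nabla u_\e|^2\ge2\int_\Omega\nabla u_\e\cdot\sigma_\e\g-\int_\Omega a_\e|P_\e\g|^2
=-2\int_\Omega u_\e\,\sigma_\e:\nabla\g-\int_\Omega a_\e|P_\e\g|^2 .
\]
Since $u_\e\to u$ in $L^2$, and by Proposition~\ref{prop:RL}(ii) for the last term, the right-hand side tends to
\[
-2\int_\Omega u\,A_{\hom}:\nabla\g-\int_\Omega A_{\hom}\g\cdot\g=\int_\Omega A_{\hom}\g\cdot(2\nabla u-\g).
\]
Let $\g\to\nabla u$ in $L^2$ and sum over the three components.
\end{proof}

\subsection{The recovery sequence}

\begin{proposition}\label{prop:move}
Let $\m\in X$, $\eta\in C_c^\infty(\Omega)$ and $\bpsi\in C^\infty_\#(Q,\RR^3)$. There are $\m_\e\in X$ such that
\[
\|\m_\e-\m\|^2+\big\|\nabla\m_\e-\big(I+\eta\,(\nabla\bpsi)(\cdot/\e)\big)\nabla\m\big\|^2\to0 .
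\]
\end{proposition}

\begin{proof}
We shall take $\m_\e=\m\circ T_z$ for a suitable $z\in Q$, where
\[
T_z(x):=x+\e\,\eta(x)\big(\bpsi(x/\e)+z\big).
\]
Fix an open ball $B$ containing $\bpsi(\RR^3)+Q$, and let $\e$ be so small that $\e|w|\,\|\nabla\eta\|_\infty\le\frac12$ for all $w\in B$. Then $x\mapsto x+\e\eta(x)w$ is a diffeomorphism of $\RR^3$, with Jacobian $1+\e w\cdot\nabla\eta\ge\frac12$. It fixes every point outside $\Omega$, so it maps $\Omega$ onto $\Omega$. The map
\[
\Theta(x,z):=\big(T_z(x),\,\bpsi(x/\e)+z\big)
\]
is the volume-preserving shear $(x,z)\mapsto(x,\bpsi(x/\e)+z)$ followed by $(x,w)\mapsto(x+\e\eta(x)w,w)$. Thus, although $T_z$ need not be injective, $\Theta$ is a diffeomorphism of $\Omega\times Q$ onto an open subset of $\Omega\times B$. Its derivative is bounded for fixed $\e$, and its Jacobian is at least $\frac12$. This has two consequences.

First, regard $\m$ as an element of $H^1(\Omega\times B,\Sp)$ that does not depend on $w$. Then $\m\circ\Theta$ belongs to $H^1(\Omega\times Q,\Sp)$ and obeys the chain rule. By \textsc{Fubini}'s theorem, for a.e.\ $z\in Q$,
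\begin{equation}\label{eq:chain}
\m\circ T_z\in X\qquad\text{and}\qquad\nabla(\m\circ T_z)=\nabla T_z\,\big((\nabla\m)\circ T_z\big).
\end{equation}

Second, the change of variables $\Theta$ gives $\int_Q\|f\circ T_z\|^2\dd z\le2|B|\,\|f\|^2$ for $f\in L^2(\Omega)$. Hence
\begin{equation}\label{eq:cont}
\int_Q\|f\circ T_z-f\|^2\dd z\to0\qquad\text{for every }f\in L^2(\Omega).
\end{equation}
Indeed, this is clear for $f\in C_c(\Omega)$, since $|T_z(x)-x|=O(\e)$, and the general case follows by density.

Now $\nabla T_z=I+\eta\,(\nabla\bpsi)(\cdot/\e)+O(\e)$ uniformly in $x$ and $z$, and these matrices are uniformly bounded. By \eqref{eq:chain}, and by \eqref{eq:cont} applied to $\m$ and $\nabla\m$,
\[
\int_Q\Big(\|\m\circ T_z-\m\|^2+\big\|\nabla(\m\circ T_z)-\big(I+\eta\,(\nabla\bpsi)(\cdot/\e)\big)\nabla\m\big\|^2\Big)\dd z\to0 .
\]
Choose $z=z_\e$ for which \eqref{eq:chain} holds and the integrand does not exceed its mean.
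\end{proof}

\begin{proposition}\label{prop:limsup}
For every $\m\in X$ there are $\m_\e\to\m$ in $X$ with $\cE_\e(\m_\e)\to\cE_{\hom}(\m)$.
\end{proposition}

\begin{proof}
For the maps of Proposition~\ref{prop:move}, expanding the square and using Proposition~\ref{prop:RL}(i),
\[
\cE_\e(\m_\e)\to\int_{\Omega\times Q}\aex(y)\,\big|\big(I+\eta(x)\nabla\bpsi(y)\big)\nabla\m(x)\big|^2\dd x\dd y .
\]
As $\eta\uparrow1$ and $\bpsi\to\bphi$ in $H^1_\#(Q)$, this integral tends to $\cE_{\hom}(\m)$. Therefore
\[
\inf_{\boldsymbol u\in X}\big(\|\boldsymbol u-\m\|+|\cE_\e(\boldsymbol u)-\cE_{\hom}(\m)|\big)\to0\qquad\text{as }\e\to0,
\]
and it suffices to pick, for each $\e$, a map that attains this infimum up to $\e$.
\end{proof}

\begin{remark}
This section uses no property of the sphere and no regularity of $\partial\Omega$. It proves that $\cE_\e$ $\Gamma$-converges to $\cE_{\hom}$ on $H^1(\Omega,\mathcal M)$ for every bounded open set $\Omega$ and every closed set $\mathcal M\subset\RR^d$. This explains why the constraint leaves no trace in $A_{\hom}$.
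\end{remark}

\section{The continuous limit of the magnetostatic energies}\label{sec:demag}

\subsection{The demagnetizing field in Fourier variables}

Write $\widehat{\f}(\xi)=\int\f(x)e^{-2\pi ix\cdot\xi}\dd x$. The field $\hd[\f]$ is curl-free and $\hd[\f]+\f$ is divergence-free, so the Fourier transform of $\hd[\f]$ is $-\xi\,(\xi\cdot\widehat{\f})/|\xi|^2$. By \textsc{Plancherel}'s identity,
\begin{equation}\label{eq:N}
N(\f):=-\int_{\RR^3}\hd[\f]\cdot\f\dd x=\int_{\RR^3}\frac{|\xi\cdot\widehat{\f}(\xi)|^2}{|\xi|^2}\dd\xi .
\end{equation}
Thus $\sqrt N$ is a translation-invariant seminorm, bounded by the $L^2$ norm, and $\cW_\e(\m)=N(M_\e\m)$.

The cell problem is solved in the same way. Let $c_k=\int_QM_s(y)e^{-2\pi ik\cdot y}\dd y$ for $k\in\ZZ^3$. The $k$-th Fourier coefficient of $\nabla_yv_{\m}(x,\cdot)$ is a multiple of $k$, and by \eqref{eq:cell} it equals $-c_k\,k\,(k\cdot\m(x))/|k|^2$ when $k\ne0$. By \textsc{Parseval}'s identity,
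\begin{equation}\label{eq:limit}
\cW_{\hom}(\m)=c_0^2\,N(\m)+\sum_{k\ne0}|c_k|^2\,\frac{\|k\cdot\m\|^2}{|k|^2}.
\end{equation}

\subsection{The average over the position of the cell}

\begin{proposition}\label{prop:W}
The functionals $\cW_\e$ converge continuously to $\cW_{\hom}$.
\end{proposition}

\begin{proof}
Let $\m_\e\to\m$ in $X$, and put $\f_z(x):=M_s(x/\e+z)\,\m(x)$. A translate of $\f_z$ is $M_\e\,\m(\cdot-\e z)$. Hence
\[
\Big|\sqrt{N(\f_z)}-\sqrt{\cW_\e(\m_\e)}\Big|\le\|M_s\|_\infty\,\|\m(\cdot-\e z)-\m_\e\|\to0
\]
uniformly in $z\in Q$. So it is enough to show that $\int_QN(\f_z)\dd z\to\cW_{\hom}(\m)$.

Fix $\xi$. Since $\m\in L^1(\RR^3)$, \textsc{Fubini}'s theorem shows that the bounded periodic function $z\mapsto\widehat{\f_z}(\xi)$ has the Fourier coefficients $c_k\,\widehat{\m}(\xi-k/\e)$. We apply \textsc{Parseval}'s identity in $z$, integrate in $\xi$, and replace $\xi$ by $\xi+k/\e$ in the $k$-th term. The result is the exact formula
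\begin{equation}\label{eq:exact}
\int_QN(\f_z)\dd z=\sum_{k\in\ZZ^3}|c_k|^2\int_{\RR^3}\frac{|(k+\e\xi)\cdot\widehat{\m}(\xi)|^2}{|k+\e\xi|^2}\dd\xi .
\end{equation}
The term $k=0$ equals $c_0^2N(\m)$. For $k\ne0$ the integrand tends to $|k\cdot\widehat{\m}|^2/|k|^2$ and is at most $|\widehat{\m}|^2$. Since $\sum|c_k|^2<\infty$, dominated convergence and \textsc{Plancherel}'s identity show that \eqref{eq:exact} tends to \eqref{eq:limit}.
\end{proof}

\section{The continuous limit of the anisotropy and interaction energies}\label{sec:local}

\begin{proposition}\label{prop:AZ}
The functionals $\cA_\e$ and $\cZ_\e$ converge continuously to $\cA_{\hom}$ and $\cZ_{\hom}$.
\end{proposition}

\begin{proof}
Both families are Lipschitz on $X$ uniformly in $\e$, with constants $\kappa_L|\Omega|^{1/2}$ and $\|M_s\|_\infty\|\ha\|$. So it suffices to prove convergence at a fixed $\m\in X$, and this is Proposition~\ref{prop:RL}(i). For $\cZ_\e$, take $f=\ha\cdot\m$ and $b=M_s$. For $\cA_\e$, set $\phian(y,0):=0$, which makes $\phian(y,\cdot)$ uniformly Lipschitz on $\Sp\cup\{0\}$, and take $F(x,y)=\phian(y,\m(x))$, with $f=\m$ and $b$ constant.
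\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

Equicoercivity is Proposition~\ref{prop:coer}. By Propositions~\ref{prop:W} and \ref{prop:AZ}, along every sequence $\m_\e\to\m$ in $X$,
\[
\cG^\e_{\mathcal L}(\m_\e)-\cE_\e(\m_\e)\to\cG_{\hom}(\m)-\cE_{\hom}(\m).
\]
The lower bound for $\cG^\e_{\mathcal L}$ therefore follows from Proposition~\ref{prop:liminf}, and Proposition~\ref{prop:limsup} provides a recovery sequence. \qed

\section{Conclusions}

An average over translations disposes of both difficulties specific to micromagnetics. It makes an oscillating change of variables admissible for every $H^1$ magnetization, so the saturation constraint never has to be restored. It also cancels the interactions between different Fourier modes of $M_s$, which reduces the homogenization of the magnetostatic energy to dominated convergence.

\end{document}
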